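\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\def\M{{\cal M}}
\def\N{{\cal N}}
\def\Bg{{\cal B}}
\def\R{{\cal R}}

\begin{document}

\title{Model independent $B\to PV$ CP asymmetry: crossing resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The CP asymmetry of a $B\to PV$ decay has to be read from a three-body Dalitz plot. This is done either with an amplitude model or with a quadratic fit in the helicity angle, which neglects higher waves and discards the regions where other resonances cross the vector band. We show that one such crossing determines the asymmetry exactly. The result is a closed formula that uses the Dalitz densities and two pole positions. The rest of the amplitude and the incoherent background are only required to be analytic, and a charge symmetric efficiency cancels. We find the necessary and sufficient condition for the asymmetry to be measurable under these hypotheses. We also construct an estimator from weighted event counts and prove that its error decreases at the best possible rate, up to logarithms.
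\end{abstract}

\maketitle

\section{Introduction}

Charmless $B$ decays to a pseudoscalar and a vector meson allow short distance mechanisms of direct CP violation~\cite{BSS,BN} to be confronted with final state interactions. The vector meson is unstable, so its contribution must first be separated from the rest of a three-body decay. Alvarenga Nogueira {\it et al.}~\cite{source} argued that CPT invariance suppresses these asymmetries, and proposed to measure them without an amplitude analysis. One selects a mass window around the vector meson, removes the crossed-channel resonances by a cut, and fits the helicity angle distribution with a parabola. If only $S$ and $P$ waves remain, the quadratic coefficient gives the $P$-wave rate.

With this method LHCb found $A_{CP}=0.150\pm0.019\pm0.011$ in the $\rho(770)^0$ region of $B^\pm\to K^\pm\pi^+\pi^-$~\cite{LHCb22}. Its recent amplitude analysis gives central values of $0.280$, $0.271$ and $0.359$ for the $\rho(770)^0$ itself, for three descriptions of the $S$ wave~\cite{LHCb26}. The collaboration attributes the lower $P$-wave value to dilution by $\rho$--$\omega$ mixing. Thus the simple method does not isolate the resonance, and the method that does depends on a model.

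Other approaches have restrictions of their own. Asymmetries of angular moments~\cite{moments} need no model, but they mix different waves. The dispersive description of Ref.~\cite{disp} uses the known $\pi\pi$ phases and neglects the crossed channel. Fits with free line shapes retain the isobar structure and a finite set of spins, and can have ambiguities~\cite{freed}. Multiple solutions occur even for two interfering Breit-Wigner functions~\cite{Bukin}.

The work closest to ours is the amplitude difference method of Bediaga and Miranda~\cite{AD}. It uses a known resonance as a probe of the phase motion of an amplitude that crosses it, assuming a symmetric probe and negligible other contributions in the crossing region. We take from it the idea of the crossing as an interferometer. We also use the classical observation that a line of zeros passes through the intersection of two poles~\cite{zeros}.

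In this paper we obtain from a crossing an exact formula for the $B\to PV$ asymmetry, with no assumption on line shapes, no truncation in spin and no isobar decomposition. To our knowledge it is new. We then determine when the asymmetry cannot be measured, and how fast the error can decrease with the number of events.

\section{Resonance poles and CP asymmetry in $B\to PV$ decays}
\label{sec:poles}

Let $s$ be the squared mass of the pair in which the vector meson $V$ appears, and $t$ that of a crossed pair with a resonance $R$. We write their poles as
\begin{equation}
s_V=m_V^2-ia,\qquad t_R=m_R^2-ib,\qquad a,b>0 .
\end{equation}
The positions are universal and are taken as known. The residue of a resonance factorizes into a production coupling and a strong decay factor, whose angular dependence is fixed by the spin~\cite{PDG}. Only the production coupling depends on the charge of the $B$. We therefore make the following hypotheses.

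(i) There is a closed rectangle $W=W_s\times W_t$ inside the Dalitz plot from which the $B^\pm$ amplitudes continue analytically to $\Omega=\Omega_s\times\Omega_t$. The sets $\Omega_s\supset W_s\cup\{s_V\}$ and $\Omega_t\supset W_t\cup\{t_R\}$ are open, connected and symmetric under complex conjugation. On $\Omega$,
\begin{equation}
\M_\pm(s,t)=\frac{\gamma_\pm\,p(t)}{s-s_V}+\frac{\beta_\pm\,q(s)}{t-t_R}+H_\pm(s,t),
\label{amp}
\end{equation}
where $\gamma_\pm\neq0$ and $H_\pm$ are arbitrary holomorphic functions.

(ii) The functions $p$ and $q$ are holomorphic and the same for both charges. The values $p(t_R)$, $p(\bar t_R)$, $q(s_V)$ and $q(\bar s_V)$ are nonzero.

(iii) The density of events on $W$ is $I_\pm=|\M_\pm|^2+\Bg_\pm$. The incoherent backgrounds $\Bg_\pm$ are unknown, non-negative on $W$ and holomorphic on $\Omega$.

Physically, $p$ is the cosine of the helicity angle at $s=s_V$, and $q$ is the Legendre polynomial of $R$. Neither needs to be known. The remainder $H_\pm$ contains the other partial waves, all deviations of the line shapes from a pure pole, the third channel, and terms that are not of isobar type. Other singularities at fixed $s$ or $t$ are simply left out of $\Omega$. Alternatively, known poles can be cancelled by multiplying $\M_\pm$ by a common polynomial in $s$ and one in $t$. This only redefines $p$, $q$, $H_\pm$ and $\Bg_\pm$.

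The quantity to be measured is
\begin{equation}
A^V_{CP}=\frac{|\gamma_-|^2-|\gamma_+|^2}{|\gamma_-|^2+|\gamma_+|^2}.
\label{acp}
\end{equation}
In an isobar model $\gamma_\pm$ are the isobar coefficients times a common factor, so Eq.~(\ref{acp}) agrees with the definition in Ref.~\cite{source}. Since the $\rho$ and the $\omega$ are different poles, it also separates them.

The quadratic fit does not give Eq.~(\ref{acp}) in this generality, even when the fit is perfect. Take $\M=L(s,t)+X(t)$, with $L=S(s)+gF(s)[t-t_0(s)]$ the sum of an $S$ and a $P$ wave. The average over the mass window is
\begin{equation}
\langle|\M|^2\rangle=\langle|L-\langle L\rangle|^2\rangle+|\langle L\rangle+X|^2 .
\end{equation}
Choose $X=[\nu\,(t-\bar t_R)/(t-t_R)-1]\langle L\rangle$ with $\nu>0$. This is a crossed scalar resonance plus a nonresonant term linear in $t$. The distribution is then exactly a parabola, with quadratic coefficient
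\begin{equation}
|g|^2\left[\langle|F|^2\rangle+(\nu^2-1)|\langle F\rangle|^2\right].
\end{equation}
For a simple pole and a window of one full width, $|\langle F\rangle|^2/\langle|F|^2\rangle=\pi/4$. With $|g_+|=|g_-|$, $\nu_+=1$ and $\nu_-=1.1$, the fit returns an asymmetry of $7.6\%$, while the true value is zero.

Without a crossed pole, no method can succeed on the basis of (i)--(iii) alone. Suppose $\beta=0$ for one charge, and apply to it the familiar phase ambiguity
\begin{equation}
\M\to e^{i\lambda s}\M,\qquad\lambda\ \text{real}.
\label{gauge}
\end{equation}
The density and the form (\ref{amp}) are preserved, but $|\gamma|\to e^{\lambda a}|\gamma|$. Hence $A^V_{CP}$ can take any value in $(-1,1)$. Further resonances in the $s$ channel do not help, since their spins are preserved too. A crossed resonance behaves differently: Eq.~(\ref{gauge}) would change its angular factor $q(s)$. We now turn this observation into a measurement.

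\section{Model independent method to extract $A_{CP}$ at a resonance crossing}
\label{sec:method}

We drop the charge label where it is not needed. An important quantity will be the amplitude at the point conjugate to the two poles,
\begin{equation}
\mu=\M(\bar s_V,\bar t_R).
\end{equation}

The idea is easiest to see when $p=q=1$ and $H$ and $\Bg$ are constants. Put $x=(s-m_V^2)/a$ and $y=(t-m_R^2)/b$, and define two angles by $e^{i\xi}=(x-i)/(x+i)$ and $e^{i\zeta}=(y-i)/(y+i)$. Then
\begin{equation}
\M=c_Ve^{i\xi}+c_Re^{i\zeta}+\mu,\qquad c_V=\frac{i\gamma}{2a},\qquad c_R=\frac{i\beta}{2b}.
\label{simple}
\end{equation}
Let $f_{jk}$ be the coefficient of $e^{i(j\xi+k\zeta)}$ in $I$. The three interference terms are $f_{1,-1}=c_V\bar c_R$, $f_{10}=c_V\bar\mu$ and $f_{01}=c_R\bar\mu$, and so
\begin{equation}
|c_V|^2=f_{1,-1}\,\overline{f_{10}/f_{01}}.
\label{closure}
\end{equation}
The background does not appear, and there is no second solution.

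Equation~(\ref{closure}) has an exact counterpart for arbitrary $p$, $q$, $H$ and $\Bg$. Multiply the density by the two resonance denominators:
\begin{equation}
Q=\Delta\,I,\qquad\Delta=(s-s_V)(s-\bar s_V)(t-t_R)(t-\bar t_R).
\end{equation}
For any function $f$ write $f^\#(s,t)=\overline{f(\bar s,\bar t)}$, which equals $\bar f$ at real points. On $W$ we have
\begin{align}
Q&=\N\N^\#+\Delta\Bg,\label{Q}\\
\N&=\gamma\,p(t)(t-t_R)+\beta\,q(s)(s-s_V)+(s-s_V)(t-t_R)H .
\end{align}
The right side of Eq.~(\ref{Q}) is holomorphic on the connected set $\Omega$. By the identity theorem, the data on $W$ fix $Q$ on all of $\Omega$. We evaluate it at two points.

At $(s_V,\bar t_R)$ the factor $\Delta$ vanishes, while
\[
\N=2ib\,\gamma\,p(\bar t_R),\qquad
\N^\#=\overline{\N(\bar s_V,t_R)}=-2ia\,\overline{\beta\,q(\bar s_V)}.
\]
This gives the product of the two couplings,
\begin{equation}
Q_\times\equiv Q(s_V,\bar t_R)=4ab\,\gamma\bar\beta\;p(\bar t_R)\,\overline{q(\bar s_V)}.
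\label{prod}
\end{equation}

At $(s_V,t_R)$ both $\Delta$ and its gradient vanish. The function $\N$ also vanishes there, with $\partial_t\N=\gamma\,p(t_R)$ and $\partial_s\N=\beta\,q(s_V)$. Moreover $\N^\#=\overline{(2ia)(2ib)\mu}=-4ab\,\bar\mu$. Therefore
\begin{align}
Q_t\equiv\partial_tQ(s_V,t_R)&=-4ab\,\bar\mu\,\gamma\,p(t_R),\nonumber\\
Q_s\equiv\partial_sQ(s_V,t_R)&=-4ab\,\bar\mu\,\beta\,q(s_V).
\label{grad}
\end{align}
The remainder $H$ enters only through the number $\mu$, which cancels in $Q_t/Q_s$. In other words, the slope of the line of zeros through the pole intersection gives the ratio of the couplings.

Combining Eqs.~(\ref{prod}) and (\ref{grad}), whenever $\beta\mu\neq0$,
\begin{equation}
Y\equiv Q_\times\,\overline{Q_t/Q_s}=\Lambda\,|\gamma|^2,\qquad
\Lambda=4ab\,p(\bar t_R)\,\overline{p(t_R)}\;\frac{\overline{q(\bar s_V)}}{\overline{q(s_V)}}.
\label{Y}
\end{equation}
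By (ii), $\Lambda$ is nonzero and the same for both charges. This proves our main result: {\it under (i)--(iii), if $\beta_\pm\mu_\pm\neq0$, then}
\begin{equation}
A^V_{CP}=\frac{|Y_-|-|Y_+|}{|Y_-|+|Y_+|}.
\label{main}
\end{equation}
The condition can be checked on the data, since it is equivalent to $Q_\times$, $Q_s$ and $Q_t$ all being nonzero. The ratio $Y_-/Y_+$ must be real and positive, which tests the hypotheses. In the same way, $Q_\times Q_s/Q_t$ is proportional to $|\beta|^2$ and gives the asymmetry of $R$.

The detector efficiency is not needed if it is the same for both charges. Suppose the observed densities are $\epsilon I_\pm$, with $\epsilon(s,t)$ any positive function, not necessarily analytic. Their ratio $\R=Q_-/Q_+$ does not contain $\epsilon$ and has a unique meromorphic continuation. Both $Q_\pm$ vanish at $(s_V,t_R)$. Applying l'H\^opital's rule along the two pole lines, Eq.~(\ref{Y}) becomes
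\begin{equation}
\left|\frac{\gamma_-}{\gamma_+}\right|^2=\R(s_V,\bar t_R)\;
\overline{\left[\frac{\lim_{t\to t_R}\R(s_V,t)}{\lim_{s\to s_V}\R(s,t_R)}\right]}.
\label{ratio}
\end{equation}
The map of local asymmetries alone therefore determines $A^V_{CP}$. If $\epsilon$ is holomorphic and nonzero at the two points used above, Eq.~(\ref{main}) itself applies to uncorrected data, since $\Lambda$ is only multiplied by $\epsilon(s_V,\bar t_R)$.

The condition $\beta_\pm\mu_\pm\neq0$ cannot be weakened. The case $\beta=0$ was settled by Eq.~(\ref{gauge}). Suppose now that $\mu=0$ and that $\Bg>0$ on $W$. Define
\begin{equation}
U_V=\M(s,\bar t_R)\frac{p(t)}{p(\bar t_R)},\qquad
U_R=\M(\bar s_V,t)\frac{q(s)}{q(\bar s_V)},\qquad
Z=\M-U_V-U_R .
\end{equation}
The function $U_V$ carries exactly the $V$ pole of $\M$, and $U_R$ the $R$ pole, so $Z$ is holomorphic. Because $\mu=0$, $U_V$ vanishes on the line $s=\bar s_V$ and $U_R$ on the line $t=\bar t_R$. It follows that $Z$ vanishes on both lines. For $\lambda>0$ consider
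\begin{equation}
\M_\lambda=\lambda U_V+\lambda^{-1}U_R+Z .
\end{equation}
It has the form (\ref{amp}), with couplings $\lambda\gamma$ and $\beta/\lambda$.

In each of $U_VU_V^\#$, $U_RU_R^\#$, $U_VZ^\#$ and $U_RZ^\#$, every pole is cancelled by a zero of the other factor. The only singular part of $\M_\lambda\M_\lambda^\#$ is thus $U_VU_R^\#+U_RU_V^\#$, which does not depend on $\lambda$. Hence
\[
\Bg_\lambda=\Bg+\M\M^\#-\M_\lambda\M_\lambda^\#
\]
is holomorphic, and it is positive on $W$ for $\lambda$ close to 1. The pair $(\M_\lambda,\Bg_\lambda)$ gives the same density with a different $|\gamma|$. We conclude that, {\it under (i)--(iii) with positive backgrounds, the densities determine $A^V_{CP}$ if and only if $\beta_+\beta_-\mu_+\mu_-\neq0$.}

Several channels of interest have crossings inside the physical region. In $B^\pm\to K^\pm\pi^+\pi^-$ the $\rho(770)$ band crosses the $K_0^*(1430)$, and the $K^*(892)$ band crosses the $f_2(1270)$. In $B^\pm\to\pi^\pm\pi^+\pi^-$ the $\rho(770)$ crosses the $f_2(1270)$. In $B^\pm\to K^\pm K^+K^-$ the $\phi(1020)$ crosses the $\chi_{c0}$.

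\section{Viability of the method with a finite number of events}
\label{sec:stat}

Equation~(\ref{main}) involves analytic continuation, so we must determine its statistical cost. For each charge we treat the events as a Poisson process of density $nI_\pm$, where $n$ measures the luminosity. A weighted count $n^{-1}\sum_ew(e)$ then has mean $\int wI$ and variance $n^{-1}\int|w|^2I$.

We start again from Eq.~(\ref{simple}), for narrow resonances, so that $x$ and $y$ cover the whole plane. The coefficient $f_{jk}$ is measured without bias by the weight
\begin{equation}
w_{jk}=\frac{e^{-i(j\xi+k\zeta)}}{\pi^2(1+x^2)(1+y^2)}.
\end{equation}
As an example take two equal resonances in phase and nothing else, so that $c_V=c_R=-1$, $\mu=2$ and $I=6-4\cos\xi-4\cos\zeta+2\cos(\xi-\zeta)$. Linearizing Eq.~(\ref{closure}) gives, for large $n$,
\begin{equation}
{\rm Var}\,\ln|c_V|^2=\frac{\langle\Psi^2G\rangle}{4\pi^2n},\qquad
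\Psi=\cos(\xi-\zeta)-\tfrac12(\cos\xi-\cos\zeta).
\end{equation}
Here $G=I(1-\cos\xi)(1-\cos\zeta)$, and the average is uniform in the two angles. The squares of the two terms of $\Psi$ contribute $43/8$ and $15/16$, and their product averages to zero by symmetry. The square $|x|,|y|\le1$ contains on average $N=4\pi(4+\pi)n$ events of both charges. For equal densities of the two charges we find
\begin{equation}
\sigma(A^V_{CP})=\sqrt{\frac{101(4+\pi)}{32\pi N}}\simeq\frac{2.7}{\sqrt N}.
\label{example}
\end{equation}

The rate $n^{-1/2}$ persists whenever $Q$ belongs to a known finite-dimensional space of holomorphic functions. Indeed $Q_\times$, $Q_s$ and $Q_t$ are linear functionals on that space, so they are represented by bounded weights on $W$.

We now consider completely unknown $H_\pm$ and $\Bg_\pm$. Rescale $W$ to $[-1,1]^2$, with coordinates $(x_1,x_2)$. Let $E_\varrho$ be the ellipse with foci $\pm1$ and sum of semi-axes $\varrho$, and take $\Omega=E_{\varrho_1}\times E_{\varrho_2}$. The two poles lie on smaller ellipses, with parameters $1<r_i<\varrho_i$. Define
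\begin{equation}
\omega_i=\frac{\ln r_i}{\ln\varrho_i},\qquad\omega=\max(\omega_1,\omega_2),\qquad\alpha=\frac{1-\omega}{2}.
\end{equation}
Fix bounded $p$ and $q$. Let ${\cal C}$ be the class of decays obeying (i)--(iii) with, for both charges,
\[
|H|,\ |\Bg|,\ |\gamma|,\ |\beta|\le K,\qquad|\gamma|,\ |\beta|,\ |\mu|\ge1/K .
\]
We take $K$ large enough that some member satisfies these bounds with room to spare and has a constant positive background. We shall prove that, for large $n$,
\begin{equation}
c\,n^{-\alpha}\le\inf_{\hat A}\,\sup_{\cal C}\left[{\rm E}\,(\hat A-A^V_{CP})^2\right]^{1/2}\le C(\ln n)^6\,n^{-\alpha}.
\label{minimax}
\end{equation}
The infimum runs over all estimators. Here and below $c$ and $C$ denote positive constants independent of $n$ and of the member of ${\cal C}$. The argument adapts the polynomial extrapolation of Ref.~\cite{DT} to two variables and to the form (\ref{amp}).

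The upper bound is reached by a polynomial fit. Expand $Q=\sum Q_{jk}P_j(x_1)P_k(x_2)$ in Legendre polynomials. Each coefficient has the unbiased estimate
\begin{equation}
\hat Q_{jk}=\frac{(j+\frac12)(k+\frac12)}{n}\sum_e\Delta(e)\,P_j(x_{1e})P_k(x_{2e}),
\end{equation}
with standard deviation at most $C(1+j)(1+k)n^{-1/2}$. Keep the terms with $z_{jk}\equiv\varrho_1^j\varrho_2^k\le\sqrt n$ and insert the resulting polynomial in Eqs.~(\ref{Y}) and (\ref{main}). If a denominator vanishes, set $\hat A=0$.

To bound the error we use three standard facts~\cite{approx}. A function that is holomorphic and bounded by 1 in $E_\varrho$ is approximated on $[-1,1]$ by a polynomial of degree $j-1$ to within $2\varrho^{1-j}/(\varrho-1)$. A polynomial of degree $j$ bounded by 1 on $[-1,1]$ is bounded by $r^j$ on $E_r$. Its derivative is bounded by $j^2$ on $[-1,1]$.

The first fact and orthogonality, applied in each variable, give $|Q_{jk}|\le C(1+j)(1+k)/z_{jk}$. The other two bound $P_jP_k$ and its first derivatives, at the two points of Sec.~\ref{sec:method}, by $(1+j+k)^2r_1^jr_2^k\le(1+j+k)^2z_{jk}^{\,\omega}$. The root mean square error of each of $Q_\times$, $Q_s$ and $Q_t$ is therefore at most
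\begin{equation}
C\sum_{z_{jk}\le\sqrt n}(1+j+k)^4\,\frac{z_{jk}^{\,\omega}}{\sqrt n}
+C\sum_{z_{jk}>\sqrt n}(1+j+k)^4\,z_{jk}^{\,\omega-1}.
\end{equation}
The first sum has $O(\ln^2n)$ terms and is $O(n^{-\alpha}\ln^6n)$. Split the second into the shells $e^h\sqrt n<z_{jk}\le e^{h+1}\sqrt n$, with $h=0,1,\dots$. Shell $h$ contributes at most $C(h+\ln n)^6e^{-(1-\omega)h}n^{-\alpha}$, so this sum obeys the same bound.

By Eqs.~(\ref{prod}) and (\ref{grad}), the three quantities are bounded above and away from zero on ${\cal C}$. Equation~(\ref{main}) is therefore Lipschitz in a neighbourhood of fixed size of their true values. Outside that neighbourhood we use $|\hat A|\le1$ and Chebyshev's inequality. This proves the upper bound in Eq.~(\ref{minimax}).

For the lower bound we construct two decays that the data cannot tell apart. Start from the member of ${\cal C}$ chosen above and modify only $\M_+$. Select $i$ with $\omega_i=\omega$, and let $j$ be the least integer with $\varrho_i^{\,j}\ge\sqrt n$. Let $\tau(x_i)$ be the Chebyshev polynomial $T_j(x_i)$, normalized to 1 at the pole. On the ellipse of parameter $r$ one has $(r^j-r^{-j})/2\le|T_j|\le r^j$. Hence
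\[
|\tau|\le Cr_i^{-j}\ \text{ on }[-1,1],\qquad|\tau|\le C(\varrho_i/r_i)^j\ \text{ on }E_{\varrho_i},
\]
and $|\tau|=1$ at the conjugate of the pole. Put $\eta=\eta_0(r_i/\varrho_i)^j$, which is at least $c\,\eta_0n^{-\alpha}$. Define
\begin{align}
\M'&=\M+\eta\,\tau(x_1)\frac{\gamma\,p(t)}{s-s_V}&&\text{if }i=1,\\
\M'&=e^{i\eta s/a}\M-\left(e^{i\eta s/a}-1\right)\tau(x_2)\frac{\beta\,q(s)}{t-t_R}&&\text{if }i=2.
\end{align}
In the second case the last term restores the angular factor of $R$, which the phase would otherwise change.

In both cases $\M'$ has the form (\ref{amp}) with the same $\beta$. The modulus $|\gamma|$ is multiplied by $1+\eta$ or by $e^\eta$, so $A^V_{CP}$ changes by $\delta\ge c\eta$. The value $\mu$ changes by $O(\eta)$. The remainder $H$ changes by at most $C\eta_0$, as follows from the maximum principle applied to $(\tau-1)/(s-s_V)$ or $(\tau-1)/(t-t_R)$. For small $\eta_0$ the new decay thus belongs to ${\cal C}$.

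On $W$ the phase factor has unit modulus, and so $|I'-I|\le C\eta\,r_i^{-j}\le C\eta_0/\sqrt n$. Since $I\ge\Bg>0$, the Kullback-Leibler divergence of the two Poisson processes is at most
\begin{equation}
n\int_W\frac{(I'-I)^2}{I}\le C\eta_0^2 .
\end{equation}
For small $\eta_0$, Pinsker's inequality bounds their total variation distance by $1/2$. Any estimator then misses by at least $\delta/2$, with probability at least $1/4$, for one of the two decays. Its root mean square error there is at least $\delta/4\ge c\,n^{-\alpha}$. This completes the proof of Eq.~(\ref{minimax}).

The exponent has a simple meaning. For narrow resonances that cross inside a fixed rectangle, with fixed $\varrho_i$, one has $r_i\to1$ and $\alpha\to1/2$. Model independence then costs little in the rate. The rate deteriorates when either pole approaches the boundary of $\Omega$.

\section{Final remarks}

The crossed-channel interference that is cut away in Refs.~\cite{source,LHCb22} carries the information needed to make the $B\to PV$ asymmetry model independent. Equation~(\ref{main}) extracts it for any amplitude with the analytic structure (\ref{amp}), in the presence of an unknown background and an unknown charge symmetric efficiency. Its one non-degeneracy condition is also necessary, and no estimator can improve the exponent in Eq.~(\ref{minimax}).

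The hypotheses should be kept in mind. Analyticity on $\Omega$ is assumed, and the pole positions are inputs. A background containing real $V$ or $R$ mesons violates (iii) and must be subtracted first. Mass resolution and production or detection asymmetries need separate corrections. The rate (\ref{minimax}) requires thresholds to lie outside the ellipses, and it can be slow for broad resonances. We have not applied the method to data or to simulated samples, and Eq.~(\ref{example}) is an analytic result for an idealized crossing.

We have not addressed the CPT argument of Ref.~\cite{source} itself. The present method supplies the asymmetry of the vector meson alone, against which that argument and the short distance calculations can be tested. A natural first application is the crossing of the $\rho(770)^0$ with the $K^*_0(1430)$ in $B^\pm\to K^\pm\pi^+\pi^-$, where the $P$-wave and the isobar asymmetries differ by about a factor of two.

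\end{document}
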